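\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ent}{\mathbf{H}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gp}{gp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{On partially associative loops that are far from all groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

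\begin{abstract}
We construct loops of arbitrarily large order $n$ in which at least
$(2/3-o(1))n^3$ triples are associative, while every part of the
multiplication table that embeds in the table of a group has at most
$n^{2-c}$ entries, with $c=1/20000$. Green, confirming a conjecture of
Gowers and Long, obtained the bound $o(n^2)$ for a different partially
associative operation. Our examples show that partial associativity does not
force group structure even if a loss of $n^{o(1)}$ is allowed. It follows
that the group configuration theorem fails for Shannon entropy. The loops are
obtained by rounding the centre of a finite Jacobi group, and the main tool
is a splitting theorem for approximate groups that lie over a quasirandom
group.
\end{abstract}

\maketitle

\section{Introduction}

A loop is a set with a multiplication whose table is a Latin square and which
has an identity element. An associative loop is a group. The inverse problem
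for partial associativity, studied by Gowers and Long \cite{GL}, asks what
remains of this fact when $(xy)z=x(yz)$ holds only for a positive proportion
of the triples. It is known that a positive proportion of the table of a
partially associative operation need not embed in a group \cite{Green}. This
leaves open the problem at the level of exponents: in order $n$, must some
$n^{2-o(1)}$ of the entries embed in a group? That is the relevant form of
the problem whenever sizes are measured on a logarithmic scale, as they are
by entropy.

We show that the answer is negative.

\begin{thm}\label{thm:main}
There are loops $L$ of arbitrarily large order $n$ with the following
properties.
\begin{enumerate}
\item The identity $(xy)z=x(yz)$ holds for at least $(2/3-o(1))n^3$ triples.
\item For every group $\Gamma$, finite or infinite, and all injective maps
$\alpha,\beta,\gamma:L\to\Gamma$,
\[
\#\{(x,y)\in L^2\mid\alpha(x)\beta(y)=\gamma(xy)\}\le n^{2-1/20000}.
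\]
\end{enumerate}
\end{thm}

A single row of a Latin square always embeds in a group, so the bound is
optimal apart from the constant in the exponent. We have not tried to
optimize this constant. For the loops we construct, we also determine the
largest embeddable part of the table asymptotically
(Theorem~\ref{thm:precise}).

Theorem~\ref{thm:main} has a consequence for entropy. If $g_1,\ldots,g_k$ are
independent uniform elements of a group of order $n$, the joint entropies of
the variables $g_i^{-1}g_j$ are $\log n$ times the rank function $\rk$ of the
cycle matroid of the complete graph on $k$ vertices. The case $k=4$ is the
group configuration, and $k=5$ is the Desargues configuration. We show that
variables can have these entropies up to a bounded error and still be far
from any variables that come from a group. Write
$\dist(X,U)=\Ent(X\mid U)+\Ent(U\mid X)$.

\begin{thm}\label{thm:entropy}
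Fix $k\ge4$. For arbitrarily large $n$ there are random variables
$(X_{ij})_{1\le i<j\le k}$ with the following properties.
\begin{enumerate}
\item For every set $S$ of edges of the complete graph,
\[
\left|\Ent(X_S)-\rk(S)\log n\right|\le\tbinom k3\log(2k).
\]
\item For every group $\Gamma$ and all $\Gamma$-valued random variables
$U,U'$ jointly distributed with the $X_{ij}$,
\[
\dist(X_{12},U)+\dist(X_{23},U')+\dist(X_{13},UU')\ge10^{-6}\log n.
\]
\end{enumerate}
\end{thm}

\subsection*{Related work}

Gowers and Long \cite{GL} proved that a partially associative operation which
is injective in each variable has a dense part that is approximately modelled
by a metric group. They conjectured that an exact model need not exist, and
proposed multiplication in $\mathrm{SO}(3)$, rounded to a fine net, as an
example. Green \cite{Green} proved their conjecture: only $o(n^2)$ entries of
that table can be reproduced in a group. Theorem~\ref{thm:main} obtains a
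power saving by changing the example. It does not give a power saving for
$\mathrm{SO}(3)$ itself.

The idea of rounding in a compact Lie group is that of \cite{GL}. We apply it
to a one-dimensional group with a large, quasirandom group of components. The
analysis uses Gowers' mixing inequality for quasirandom groups
\cite{Gowers_quasirandom,BNP}, its consequence for triple products \cite{NP},
and Tao's noncommutative product set estimates \cite{Tao}.

When the error in part (1) of Theorem~\ref{thm:entropy} is zero, a group does
exist. Mat\'u\v{s} \cite{Matus} showed that for $k=4$ the six variables are
then, up to relabelling their values, of the form $g_i^{-1}g_j$. For the
group configuration theorem of model theory, see \cite[Ch.~5]{Pillay}.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and states the standard facts we use.
Section~\ref{sec:jacobi} treats the Jacobi group and its central quotient
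$Q$. In Section~\ref{sec:loops} we construct the loops, count their
associative triples, and show that their tables are quasirandom. In
Section~\ref{sec:splitting} we find an exact copy of $Q$ near any approximate
group lying over $Q$ with small fibres. Section~\ref{sec:main} combines these
results to prove Theorems~\ref{thm:main} and~\ref{thm:entropy}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Loops and group models}

\begin{defn}
A \emph{loop} is a set $L$ with a binary operation and a two-sided identity,
such that the maps $y\mapsto xy$ and $y\mapsto yx$ are bijections for each
$x\in L$. If $L$ is finite, $\gp(L)$ denotes the maximum of
\[
\#\{(x,y)\in L^2\mid\alpha(x)\beta(y)=\gamma(xy)\}
\]
over all groups $\Gamma$ and all injective maps
$\alpha,\beta,\gamma:L\to\Gamma$.
\end{defn}

\begin{rem}\label{rem:partial}
The maximum is unchanged if $\alpha,\beta,\gamma$ are allowed to be defined
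only on subsets of $L$. Indeed, such injections extend to all of $L$ once
$\Gamma$ is enlarged to $\Gamma\times\Z$.
\end{rem}

For subsets $A,B$ of a group, $AB$ is the set of products and $B^k$ is the
$k$-fold product set. We call $B$ \emph{symmetric} if $B=B^{-1}$. Commutators
are $[a,b]=aba^{-1}b^{-1}$.

\subsection{Quasirandom groups}

A finite group is \emph{$d$-quasirandom} if each of its nontrivial
irreducible complex representations has dimension at least $d$. For a
function $f$ on a finite set we write $\|f\|^2=\sum_x|f(x)|^2$.

\begin{lem}[{Mixing, \cite{Gowers_quasirandom,BNP}; see
\cite[\S1.3]{Tao_book}}]\label{lem:gowers}
Let $G$ be $d$-quasirandom, and let $f_1,f_2,f_3:G\to\mathbb C$ with
$\sum_xf_1(x)=0$. Then
\[
\Big|\sum_{x,y\in G}f_1(x)f_2(y)f_3(xy)\Big|
\le(|G|/d)^{1/2}\,\|f_1\|\,\|f_2\|\,\|f_3\|.
\]
\end{lem}

\begin{cor}[\cite{NP}]\label{cor:triple}
If $G$ is $d$-quasirandom and $S\subseteq G$ satisfies $|S|>|G|/d^{1/3}$,
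then $S^3=G$.
\end{cor}

\begin{proof}
Let $g\in G$. Apply Lemma~\ref{lem:gowers} to $1_S-|S|/|G|$, $1_S$ and
$1_{gS^{-1}}$. The number of pairs $x,y\in S$ with $xy\in gS^{-1}$ is at
least $|S|^3/|G|-(|G|/d)^{1/2}|S|^{3/2}$, which is positive.
\end{proof}

We need two classical facts about $\SL_2(\F_p)$ for primes $p\ge5$.
\begin{itemize}
\item (Frobenius; see \cite[\S1.3]{Tao_book}.) It is
$\frac{p-1}2$-quasirandom.
\item (Schur; see \cite[Ch.~V, \S25]{Huppert}.) It is perfect and has trivial
Schur multiplier. Hence each of its central extensions splits.
\end{itemize}

\subsection{Entropy}

Random variables take finitely many values, $\Ent$ is Shannon entropy, and
$\log$ is to base $2$. For a set $S$ of edges of a complete graph, $X_S$ is
the tuple $(X_{ij})_{ij\in S}$, and $\rk(S)$ is the number of edges in a
spanning forest of $S$.

\section{The Jacobi group and its central quotient}\label{sec:jacobi}

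From now on $p\ge23$ is a prime and $d=(p-1)/2$. Let $V=\F_p^2$, with the
alternating form $\omega(u,v)=u_1v_2-u_2v_1$, and let
\[
Q=V\rtimes\SL_2(\F_p),\qquad (u,g)(v,h)=(u+gv,gh).
\]
Thus $|Q|=p^3(p^2-1)$. We regard $V$ and $\SL_2(\F_p)$ as subgroups of $Q$.
Define $\theta:Q\times Q\to\F_p$ by
\[
\theta\big((u,g),(v,h)\big)=\omega(u,gv).
\]
Let $q_1=(u,g)$, $q_2=(v,h)$ and $q_3=(w,h')$, and put $v'=gv$ and $w'=ghw$.
Since $\omega$ is invariant under $\SL_2(\F_p)$,
\begin{equation}\label{eq:four}
\begin{aligned}
\theta_1&\coloneqq\theta(q_1,q_2)=\omega(u,v'),&
\theta_2&\coloneqq\theta(q_1q_2,q_3)=\omega(u+v',w'),\\
\theta_3&\coloneqq\theta(q_2,q_3)=\omega(v',w'),&
\theta_4&\coloneqq\theta(q_1,q_2q_3)=\omega(u,v'+w').
\end{aligned}
\end{equation}
Hence $\theta_1+\theta_2=\theta_3+\theta_4$, so $\theta$ is a cocycle. The
\emph{Jacobi group} $J$ is the set $Q\times\F_p$ with the group law
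\[
(q,s)(r,t)=(qr,\,s+t+\theta(q,r)).
\]

\begin{lem}\label{lem:J}
The groups $J$ and $Q$ are $d$-quasirandom.
\end{lem}

\begin{proof}
As $Q$ is a quotient of $J$, it suffices to treat $J$. The cocycle vanishes
on $\SL_2(\F_p)$, so $\SL_2(\F_p)\times\{0\}$ is a subgroup of $J$. Let $N$
be its normal closure. The image of $N$ in $Q$ contains
$[(v,I),(0,-I)]=(2v,I)$ for all $v\in V$, and is therefore all of $Q$. Lifts
of $u,v\in V$ to $J$ have commutator $(1,2\omega(u,v))$, so $N$ also contains
$\{1\}\times\F_p$. Hence $N=J$. A nontrivial representation of $J$ is thus
nontrivial on $\SL_2(\F_p)$, and has dimension at least $d$.
\end{proof}

\begin{lem}\label{lem:commutators}
At least $|Q|/5$ elements of $Q$ are commutators.
\end{lem}

\begin{proof}
The matrix $\operatorname{diag}(t,t^{-1})$ is conjugate to its inverse in
$\SL_2(\F_p)$, so its square is a commutator. For $t^2\ne\pm1$ these squares
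represent at least $(p-5)/4$ conjugacy classes, each of size
$|\SL_2(\F_p)|/(p-1)$. If $g$ lies in one of these classes then $I-g$ is
invertible. Since $(u,I)(0,g)(-u,I)=(u-gu,g)$, every element $(v,g)$ is then
conjugate to $(0,g)$, and so is a commutator. This accounts for a proportion
at least $(p-5)/(4(p-1))\ge1/5$ of $Q$.
\end{proof}

The next lemma says that a central extension of $Q$ can fail to split only by
having many central commutators.

\begin{lem}\label{lem:central}
Let $\rho:E\to Q$ be a surjective homomorphism whose kernel $Z$ is central,
and put $\tilde V=\rho^{-1}(V)$. Suppose the commutators $[x,y]$ with
$x,y\in\tilde V$ take fewer than $p$ values. Then $E=H\times Z$ for a
subgroup $H$ which $\rho$ maps isomorphically onto $Q$.
\end{lem}

\begin{proof}
For $x,y\in\tilde V$ the commutator $[x,y]$ lies in $Z$ and depends only on
$\rho(x)$ and $\rho(y)$. We have $[x,y^j]=[x,y]^j$ for all $j$, and
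$y^p\in Z$. A nontrivial $[x,y]$ would thus have order $p$, and its powers
would be $p$ distinct commutators. So $\tilde V$ is abelian.

Choose $\iota\in E$ with $\rho(\iota)=(0,-I)$. Because $\tilde V$ is abelian
and normal,
\[
\varphi(x)=x\cdot\iota x^{-1}\iota^{-1}
\]
defines an endomorphism of $\tilde V$. It is trivial on $Z$ and induces
multiplication by $2$ on $V$. Hence $\rho$ maps $V_0=\varphi(\tilde V)$
isomorphically onto $V$. The map $\varphi$ is unchanged when $\iota$ is
replaced by another element of $\tilde V\iota$. This coset is invariant under
conjugation in $E$, since $-I$ is central in $\SL_2(\F_p)$. Therefore $V_0$
is normal in $E$.

By Schur's theorem, $\rho$ maps some subgroup $S_0\le E$ isomorphically onto
$\SL_2(\F_p)$. Take $H=V_0S_0$.
\end{proof}

\section{Rounded Jacobi loops}\label{sec:loops}

\begin{construction}\label{cons:loop}
Let $2\le m<p$. For $t\in\F_p$ let $\bar t\in\{0,\ldots,p-1\}$ be its
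representative, and put $\rd(t)=\lfloor m\bar t/p\rfloor$. The loop
$L=L_{p,m}$ is the set $Q\times\Z/m\Z$ with the operation
\[
(q,s)(r,t)=\big(qr,\;s+t+\rd(\theta(q,r))\big).
\]
\end{construction}

Any two of $x$, $y$ and $xy$ determine the third, and $(1,0)$ is an identity,
so $L$ is a loop. Its order is $n=m|Q|$. The projection $\pi:L\to Q$ is an
$m$-to-one homomorphism. For $x=(q,s)$ and an integer $a$ we write
$x+a=(q,s+a)$. Then
\begin{equation}\label{eq:shift}
(x+a)y=x(y+a)=xy+a.
\end{equation}

\begin{rem}
The cocycle $\bar\theta/p$ makes $Q\times\R/\Z$ a compact Lie group. The loop
$L$ is obtained by rounding its multiplication down to the net
$Q\times(\frac1m\Z/\Z)$. Taking $m=p$ would give the group $J$. We will take
$m$ to be a small power of $p$.
\end{rem}

\subsection{Associative triples}

\begin{lem}\label{lem:assoc}
For all $x,y,z\in L$ there is $a\in\{-1,0,1\}$ with $(xy)z=x(yz)+a$. Moreover
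$(xy)z=x(yz)$ for at least $(2/3-1/p)n^3$ triples.
\end{lem}

\begin{proof}
Let $q_1,q_2,q_3$ be the projections of $x,y,z$, and use the notation of
\eqref{eq:four}. Put $e_i=\overline{m\theta_i}$, so that
$m\bar\theta_i=p\rd(\theta_i)+e_i$. The elements $(xy)z$ and $x(yz)$ have the
same projection to $Q$. As
$\bar\theta_1+\bar\theta_2-\bar\theta_3-\bar\theta_4$ is a multiple of $p$,
their second coordinates differ by
\[
\rd(\theta_1)+\rd(\theta_2)-\rd(\theta_3)-\rd(\theta_4)
\equiv-\frac{e_1+e_2-e_3-e_4}{p}\pmod m.
\]
The right hand side is an integer of absolute value less than $2$. This
proves the first claim. Since $e_4\equiv e_1+e_2-e_3\pmod p$, that integer is
zero whenever
\begin{equation}\label{eq:nocarry}
0\le e_1+e_2-e_3\le p-1.
\end{equation}

Now choose $x,y,z$ uniformly and independently. Then $u,v',w'$ are
independent and uniform in $V$. The event $\theta_1\ne0$ has probability
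$(1-p^{-2})(1-p^{-1})$, and we condition on it. Then $e_1$ is uniform on
$\{1,\ldots,p-1\}$. The vectors $u+v'$ and $v'$ form a basis of $V$, so given
$u$ and $v'$ the pair $(e_2,e_3)$ is uniform on $\{0,\ldots,p-1\}^2$. The
number of triples $(e_1,e_2,e_3)$ with $e_1\ne0$ that violate
\eqref{eq:nocarry} is
\[
\sum_{e=1}^{p-1}\left[\binom{p-e}2+\binom{e+1}2\right]
=\binom p3+\binom{p+1}3=\frac{p(p-1)(2p-1)}6<\frac{p^2(p-1)}3.
\]
So the probability of an associative triple is at least
$\frac23(1-p^{-2})(1-p^{-1})\ge\frac23-\frac1p$.
\end{proof}

\subsection{Mixing in the loop}

For $A,B,C\subseteq L$, let $\mathcal N(A,B,C)$ be the number of pairs
$(x,y)\in A\times B$ with $xy\in C$. The loop inherits a mixing inequality
from $J$.

\begin{lem}\label{lem:loopmixing}
If $p$ exceeds an absolute constant, then for all $A,B,C\subseteq L$,
\[
\mathcal N(A,B,C)\le\frac{|A||B||C|}n+mp^{-1/3}\big(n|A||B||C|\big)^{1/2}.
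\]
\end{lem}

\begin{proof}
Write $\psi(t)=\exp(2\pi i\bar t/p)$. For $A',B',C'\subseteq Q$ and
$\xi\in\F_p$ put
\[
\Sigma_\xi=\sum_{q,r\in Q}1_{A'}(q)1_{B'}(r)1_{C'}(qr)\,\psi(\xi\theta(q,r)),
\qquad
\mathcal E=\left(\frac{|Q||A'||B'||C'|}d\right)^{1/2}.
\]
Lemma~\ref{lem:gowers} for $Q$ gives
$\big|\Sigma_0-|A'||B'||C'|/|Q|\big|\le\mathcal E$. For $\xi\ne0$, apply the
same lemma to the following functions on $J$:
\[
f_1(q,t)=1_{A'}(q)\psi(-\xi t),\quad
f_2(q,t)=1_{B'}(q)\psi(-\xi t),\quad
f_3(q,t)=1_{C'}(q)\psi(\xi t).
\]
Here $f_1$ has sum zero. The trilinear sum is $p^2\Sigma_\xi$ and the bound
is $p^2\mathcal E$, so $|\Sigma_\xi|\le\mathcal E$.

For $j\in\Z/m\Z$, the set $I_j=\{t\in\F_p\mid\rd(t)\equiv j\}$ is an interval
with at most $p/m+1$ elements. Expand $1_{I_j}(t)=\sum_\xi a_\xi\psi(\xi t)$.
Then $a_0=|I_j|/p$, and summing a geometric series gives
$|a_\xi|\le1/(2|\xi|)$ for $0<|\xi|<p/2$. Thus $\sum_\xi|a_\xi|\le1+\ln p$,
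and
\begin{multline}\label{eq:slice}
\#\{(q,r)\in A'\times B'\mid qr\in C',\ \theta(q,r)\in I_j\}\\
\le\left(\frac1m+\frac1p\right)\frac{|A'||B'||C'|}{|Q|}+(1+\ln p)\mathcal E.
\end{multline}

Let $A_s=\{q\mid(q,s)\in A\}$, and define $B_t$ and $C_u$ in the same way.
Then $\mathcal N(A,B,C)$ is the sum, over $s,t,u\in\Z/m\Z$, of the left hand
side of \eqref{eq:slice} for the sets $A_s,B_t,C_u$ and $j=u-s-t$. By the
Cauchy--Schwarz inequality $\sum_s|A_s|^{1/2}\le(m|A|)^{1/2}$, and likewise
for $B$ and $C$. Using $|Q|=n/m$ we obtain
\[
\mathcal N(A,B,C)\le\left(1+\frac mp\right)\frac{|A||B||C|}n
+\frac{m(1+\ln p)}{\sqrt d}\big(n|A||B||C|\big)^{1/2}.
\]
Finally, $|A||B||C|/n\le(n|A||B||C|)^{1/2}$, and
$1/p+(1+\ln p)/\sqrt d\le p^{-1/3}$ for large $p$.
\end{proof}

\section{The splitting theorem}\label{sec:splitting}

A group model for a large part of $L$ will give a set of slow growth that
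lies over $Q$ with fibres much smaller than $p$. We show that a bounded power
of such a set contains a large part of an exact copy of $Q$. Quasirandomness
first reduces the problem to a central extension, and
Lemma~\ref{lem:central} then applies. The coset counting below is the usual
orbit--stabilizer argument for product sets; see \cite{Helfgott}.

\begin{thm}\label{thm:splitting}
Let $K\ge3$ and $p\ge K^{82}$. Let $\Gamma$ be a group, $\rho:\Gamma\to Q$ a
homomorphism, and $B\subseteq\Gamma$ a finite symmetric set such that
\[
|\rho(B)|\ge|Q|/K
\qquad\text{and}\qquad
|B^k|\le K^k|Q|\quad\text{for all }k\ge1.
\]
Then $\rho$ maps some subgroup $H\le\Gamma$ with $|H\cap B^{24}|\ge|Q|/5$
isomorphically onto $Q$.
\end{thm}

\begin{proof}
Let $N=\ker\rho$. Note that $d>K^{81}$.

\emph{Step 1: fibres are small.} Suppose $\rho$ is constant on
$\Phi\subseteq B^k$. Elements $b\in B$ with distinct images in $Q$ give
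disjoint subsets $b\Phi$ of $B^{k+1}$. Therefore
\begin{equation}\label{eq:fibre}
|\Phi|\le|B^{k+1}|/|\rho(B)|\le K^{k+2}.
\end{equation}

\emph{Step 2: a gap for subgroups.} For a subgroup $G\le\Gamma$, let $i(G)$
be the number of left cosets of $G$ that meet $B$. We claim that
\begin{equation}\label{eq:gap}
i(G)\le K^{22}\quad\Longrightarrow\quad
\rho(G\cap B^6)=Q\ \text{ and }\ i(G)\le K^7.
\end{equation}
Suppose $i(G)\le K^{22}$. Some left coset of $G$ contains at least
$|B|/K^{22}\ge|Q|/K^{23}$ elements of $B$. Multiplying them on the left by
the inverse of one of them gives $|G\cap B^2|\ge|Q|/K^{23}$. By
\eqref{eq:fibre},
\[
|\rho(G\cap B^2)|\ge|Q|/K^{27}>|Q|/d^{1/3}.
\]
Corollary~\ref{cor:triple} now gives $\rho(G\cap B^6)=Q$, and in particular
$|G\cap B^6|\ge|Q|$. Elements $b\in B$ in distinct left cosets of $G$ give
disjoint subsets $b(G\cap B^6)$ of $B^7$. Hence $i(G)\le|B^7|/|Q|\le K^7$,
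which proves the claim.

We have $i(G_1\cap G_2)\le i(G_1)\,i(G_2)$ for all subgroups $G_1,G_2$. Since
$K^{14}\le K^{22}$, it follows from \eqref{eq:gap} that the family
\[
\mathcal G=\{G\le\Gamma\mid i(G)\le K^7\}
\]
is closed under finite intersections.

\emph{Step 3: a central extension.} Let $z\in N\cap B^{18}$. The left cosets
of its centralizer that meet $B$ correspond to the distinct conjugates
$bzb^{-1}$ with $b\in B$. These conjugates lie in $N\cap B^{20}$, which has
at most $K^{22}$ elements by \eqref{eq:fibre}. By \eqref{eq:gap}, the
centralizer of $z$ belongs to $\mathcal G$. Hence so does the centralizer
$G_0$ of the whole finite set $N\cap B^{18}$.

By \eqref{eq:gap} again, we can choose $\sigma:Q\to G_0\cap B^6$ with
$\rho(\sigma(q))=q$ for all $q$. Let $E$ be the group generated by
$\sigma(Q)$, and let $Z\le E$ be generated by the elements
\[
\sigma(q)\sigma(r)\sigma(qr)^{-1}\qquad(q,r\in Q).
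\]
These elements lie in $N\cap B^{18}$, and $E\le G_0$, so $Z$ is central in
$E$. The map $q\mapsto\sigma(q)Z$ is a homomorphism $Q\to E/Z$. It is
surjective because its image generates $E/Z$. Following it by the map
$E/Z\to Q$ induced by $\rho$ gives the identity. Thus $Z=E\cap N$, and $E$ is
a central extension of $Q$.

\emph{Step 4: the extension splits.} Since $Z$ is central, every commutator
of two elements of $E$ has the form $[\sigma(q),\sigma(r)]$, and so lies in
$B^{24}$. For $q,r\in V$ it lies in $N\cap B^{24}$, which has at most
$K^{26}<p$ elements by \eqref{eq:fibre}. Lemma~\ref{lem:central} gives
$E=H\times Z$, where $\rho$ maps $H$ isomorphically onto $Q$. Every
commutator $[\sigma(q),\sigma(r)]$ then lies in $H\cap B^{24}$, and its image
in $Q$ is $[q,r]$. By Lemma~\ref{lem:commutators} there are at least $|Q|/5$
of them.
\end{proof}

\section{The main power-saving result}\label{sec:main}

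We prove the following precise form of Theorem~\ref{thm:main}. It says that,
asymptotically, no group models $L_{p,m}$ better than the direct product
$Q\times\Z/m\Z$ does.

\begin{thm}\label{thm:precise}
Let $m$ exceed a suitable absolute constant, let $p\ge m^{3700}$ be prime,
and let $n=|L_{p,m}|$. Then
\[
\frac{n^2}m\le\gp(L_{p,m})\le\frac{n^2}m+\frac{2n^2}{m^2}.
\]
\end{thm}

\subsection{Product set estimates}

The first lemma is a case of the Balog--Szemer\'edi--Gowers theorem. We
include the standard proof, which goes back to \cite{Gowers_AP4}, in order to
have explicit constants.

\begin{lem}\label{lem:bsg}
Let $L$ be a loop of order $n$, let $\alpha,\beta,\gamma:L\to\Gamma$ be
injections into a group, and let
$T=\{(x,y)\mid\alpha(x)\beta(y)=\gamma(xy)\}$. Let $R\subseteq L$ be
nonempty, and suppose that for each $x\in R$ there are at least $n/m$
elements $y$ with $(x,y)\in T$. Then there is $A\subseteq\alpha(R)$ with
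\[
|A|\ge\frac{|R|}{3m},\qquad|AA^{-1}|\le\frac{512\,m^4n^2}{|A|}.
\]
\end{lem}

\begin{proof}
Put $R_y=\{x\in R\mid(x,y)\in T\}$. Call an ordered pair of elements of $R$
\emph{bad} if fewer than $n/(16m^2)$ of the sets $R_y$ contain both, and let
$b_y$ be the number of bad pairs in $R_y\times R_y$. For uniform $y\in L$,
the mean of $|R_y|^2$ is at least $|R|^2/m^2$, and the mean of $b_y$ is at
most $|R|^2/(16m^2)$. So we can fix $y$ with
\[
|R_y|^2-8b_y\ge\frac{|R|^2}{2m^2}.
\]
Let $R'$ consist of those $x\in R_y$ that form a bad pair with at most
$|R_y|/4$ elements of $R_y$. Since $b_y\le|R_y|^2/8$, we have
$|R'|\ge|R_y|/2\ge|R|/(3m)$. Take $A=\alpha(R')$.

Fix $x,x''\in R'$. At least $|R_y|/2\ge|A|/2$ elements $x'\in R_y$ form a bad
pair with neither of them. If $x,x'\in R_{y_1}$ and $x',x''\in R_{y_2}$, then
\[
\alpha(x)\alpha(x'')^{-1}
=\gamma(xy_1)\gamma(x'y_1)^{-1}\gamma(x'y_2)\gamma(x''y_2)^{-1}.
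\]
Distinct triples $(x',y_1,y_2)$ give distinct quadruples
$(xy_1,x'y_1,x'y_2,x''y_2)$. So each element of $AA^{-1}$ equals
$\gamma(z_1)\gamma(z_2)^{-1}\gamma(z_3)\gamma(z_4)^{-1}$ for at least
$|A|n^2/(512m^4)$ of the $n^4$ quadruples $(z_1,\ldots,z_4)$.
\end{proof}

\begin{lem}[{Tao \cite[Prop.~4.5]{Tao}}]\label{lem:tao}
Let $A$ be a finite nonempty subset of a group with $|AA^{-1}|\le K_0|A|$.
Then there is a finite symmetric set $B$ with $|B|\ge|A|/(2K_0)$ and
\[
|AB^kA^{-1}|\le2^kK_0^{2k+1}|A|\qquad\text{for all }k\ge1.
\]
\end{lem}

\subsection{Group models of the rounded loops}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
For the lower bound, take $\Gamma$ to be the direct product $Q\times\Z/m\Z$,
and let $\alpha,\beta,\gamma$ be the identity map of the underlying set. The
two operations agree exactly when $\bar\theta(q,r)<p/m$. For fixed $q=(u,g)$
and uniform $r$, the value $\theta(q,r)$ is uniform if $u\ne0$ and is zero if
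$u=0$. So they agree on at least $n^2/m$ pairs.

For the upper bound, let $\alpha,\beta,\gamma:L\to\Gamma$ be injections and
let
\[
T=\{(x,y)\mid\alpha(x)\beta(y)=\gamma(xy)\}.
\]
Replace $\Gamma$ by $\Gamma\times Q$ and $\alpha$ by $(\alpha,\pi)$, and do
the same for $\beta$ and $\gamma$. As $\pi$ is a homomorphism, $T$ does not
change. We now have a homomorphism $\rho:\Gamma\to Q$ with
$\rho\circ\alpha=\pi$.

Let $R$ be the set of $x\in L$ for which at least $(1/m+1/m^2)n$ elements $y$
satisfy $(x,y)\in T$. If $|R|<n/m^2$ then $|T|\le n^2/m+2n^2/m^2$, as
required. So assume that $|R|\ge n/m^2$. We will reach a contradiction.

\emph{Step 1: a set of slow growth.} By Lemma~\ref{lem:bsg} there is
$A\subseteq\alpha(R)$ with
\[
|A|\ge\frac n{3m^3}=\frac{|Q|}{3m^2},\qquad
|AA^{-1}|\le K_0|A|,\qquad\text{where }K_0=4608\,m^{10}.
\]
Let $B$ be given by Lemma~\ref{lem:tao}, and put $K=m^{44}$. Since $m$ is
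large, $K\ge12K_0^4m^3$. Using $|A|\le m|Q|$, we get for all $k\ge1$
\begin{equation}\label{eq:growth}
|B^k|\le|AB^k|\le2^kK_0^{2k+1}m|Q|\le K^k|Q|.
\end{equation}
Suppose $\rho$ is constant on $\Phi\subseteq B$. Elements $a\in A$ with
distinct images in $Q$ give disjoint subsets $a\Phi$ of $AB$. We have
$|\rho(A)|\ge|A|/m$ and $|AB|\le2K_0^3|A|$, so $|\Phi|\le2K_0^3m$. It follows
that
\[
|\rho(B)|\ge\frac{|B|}{2K_0^3m}\ge\frac{|A|}{4K_0^4m}
\ge\frac{|Q|}{12K_0^4m^3}\ge\frac{|Q|}K.
\]

\emph{Step 2: many rows lie in one coset of a copy of $Q$.} We have
$p\ge m^{3700}\ge K^{82}$, so Theorem~\ref{thm:splitting} applies. It gives a
subgroup $H\le\Gamma$ with $|H|=|Q|=n/m$ and $|H\cap B^{24}|\ge|Q|/5$.
Elements $a\in A$ in distinct left cosets of $H$ give disjoint subsets
$a(H\cap B^{24})$ of $AB^{24}$. By \eqref{eq:growth}, $A$ therefore meets at
most $5K^{24}$ left cosets of $H$. Hence there are a coset $aH$ and a set
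$R_0\subseteq R$ with
\[
\alpha(R_0)\subseteq aH,\qquad
|R_0|\ge\frac n{15m^3K^{24}}\ge\frac n{K^{25}}.
\]

\emph{Step 3: these rows violate mixing.} Let $Hb_1,\ldots,Hb_\ell$ be the
distinct right cosets of $H$ that meet $\beta(L)$, and put
\[
Y_j=\beta^{-1}(Hb_j),\qquad Z_j=\gamma^{-1}(aHb_j).
\]
The sets $Y_j$ partition $L$, and the sets $Z_j$ are pairwise disjoint. As
$\gamma$ is injective, $|Z_j|\le|H|=n/m$. If $(x,y)\in T$ with $x\in R_0$ and
$y\in Y_j$, then $\gamma(xy)=\alpha(x)\beta(y)\in aHb_j$, so $xy\in Z_j$. The
definition of $R$ and Lemma~\ref{lem:loopmixing} now give
\begin{align*}
\left(\frac1m+\frac1{m^2}\right)n|R_0|
&\le\sum_j\mathcal N(R_0,Y_j,Z_j)\\
&\le\frac{|R_0|}n\sum_j|Y_j||Z_j|
+mp^{-1/3}(n|R_0|)^{1/2}\sum_j\big(|Y_j||Z_j|\big)^{1/2}\\
&\le\frac{n|R_0|}m+mp^{-1/3}n^{3/2}|R_0|^{1/2},
\end{align*}
where the last step uses the Cauchy--Schwarz inequality. Therefore
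\[
p^{1/3}\le m^3(n/|R_0|)^{1/2}\le m^3K^{25/2}=m^{553}.
\]
This contradicts $p\ge m^{3700}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each large $m$, choose a prime $p$ with $m^{3700}\le p\le2m^{3700}$, and
let $L=L_{p,m}$. Part (1) follows from Lemma~\ref{lem:assoc}. We have
$n\le mp^5\le32m^{18501}$, which is at most $(m/2)^{20000}$ for large $m$. By
Theorem~\ref{thm:precise}, $\gp(L)\le2n^2/m\le n^{2-1/20000}$.
\end{proof}

\subsection{Entropic group configurations}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Let $L$ be one of the loops just chosen, and let $x_1,\ldots,x_{k-1}$ be
independent uniform elements of $L$. Define
\[
X_{i,i+1}=x_i,\qquad X_{i,j+1}=X_{ij}\,x_j\quad(i<j<k).
\]

(1) For $i<j<l$ we have $X_{il}=X_{ij}X_{jl}+a_{ijl}$ for an integer
$a_{ijl}$ with $|a_{ijl}|\le l-j-1$. This holds by definition when $l=j+1$,
and follows in general by induction on $l$ from \eqref{eq:shift} and
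Lemma~\ref{lem:assoc}. Let $W$ be the tuple of all the $a_{ijl}$, taken
modulo $m$. Then $\Ent(W)\le\binom k3\log(2k)$.

Given $W$, the variables on any two edges of a triangle determine the
variable on the third. By induction, $W$ and the variables on a path
determine the variable on the edge joining its ends. If $F$ is a spanning
forest of $S$, it follows that
\[
\Ent(X_S)\le\Ent(X_F)+\Ent(W)\le\rk(S)\log n+\Ent(W).
\]
On the other hand, adding $k-1-\rk(S)$ suitable edges to $S$ gives a
connected spanning graph. Its variables, together with $W$, determine
$x_1,\ldots,x_{k-1}$. So
\[
(k-1)\log n\le\Ent(X_S)+(k-1-\rk(S))\log n+\Ent(W).
\]
These two inequalities prove (1).

(2) Put $(Y_1,Y_2,Y_3)=(X_{12},X_{23},X_{13})$ and
$(U_1,U_2,U_3)=(U,U',UU')$. The pair $(Y_1,Y_2)$ is uniform on $L^2$, and
$Y_3=Y_1Y_2$. Let $\Delta=\sum_i\dist(Y_i,U_i)$ and $t=2^{2\Delta}$. For
$(y,u)$ in the support of $(Y_i,U_i)$ define
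\[
s_i(y,u)=\log\frac1{\Pr(Y_i=y\mid U_i=u)}+\log\frac1{\Pr(U_i=u\mid Y_i=y)}.
\]
The random variable $\sum_is_i(Y_i,U_i)$ is nonnegative and has mean
$\Delta$. So it is at most $2\Delta$ with probability at least $1/2$.

Let $G_i$ be the bipartite graph between $L$ and $\Gamma$ whose edges are the
pairs with $s_i(y,u)\le2\Delta$. Along each edge both conditional
probabilities are at least $1/t$, so all degrees are at most $t$. By
K\H{o}nig's edge colouring theorem, $G_i$ is a union of at most $t$
matchings. With probability at least $1/2$, each $(Y_i,U_i)$ is an edge of
$G_i$. Hence we can choose one matching in each $G_i$ so that all three pairs
$(Y_i,U_i)$ lie in the chosen matchings with probability at least $1/(2t^3)$.

These matchings are partial injections $\alpha,\beta,\gamma$ from $L$ to
$\Gamma$, and on the event just described,
\[
\alpha(Y_1)\beta(Y_2)=UU'=\gamma(Y_1Y_2).
\]
By Remark~\ref{rem:partial} and Theorem~\ref{thm:main},
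$1/(2t^3)\le n^{-1/20000}$. Thus
\[
\Delta\ge\frac{\log n}{120000}-\frac16,
\]
which is at least $10^{-6}\log n$ for large $n$.
\end{proof}

\end{document}
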